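# Abstract Mean-Field Particle Systems and Pathwise Propagation of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Teoh proved a Wasserstein estimate for the time marginals of abstract mean-field particle systems. They assumed transport stability of the one-particle dynamics and, separately, that the $N$-particle operator generates a Feller semigroup. We show that transport stability alone, on any complete separable metric space, yields both the particle process and a coupling of its entire trajectory with independent mean-field trajectories. The coupling recovers their estimate, satisfies a maximal inequality with the same rate, and gives propagation of chaos uniformly in time under a sharp dissipativity condition. We also determine when the time supremum can be placed inside the expectation. For empirical measures this can fail under the original hypotheses, while a moment condition restores it at the Fournier–Guillin rate. For a tagged particle it costs a logarithm, which cannot be removed even on a compact space. For Lévy-type systems with Lipschitz triplets, neither the logarithm nor the extra moments are needed.

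**Keywords:** Mean-field models; pathwise propagation of chaos; optimal transport; Trotter product formula; maximal inequalities; Lévy-type dynamics.

## 1. Introduction

A *mean-field model* on a metric space $(\Pi,d)$ assigns to each probability measure $\mu$ a Markov semigroup $P^\mu_t=e^{t\mathcal A(\mu)}$, which describes one particle in a population with law $\mu$. In the *$N$-particle system* $\mathbf X_t=(X^1_t,\dots,X^N_t)$, particle $i$ follows the generator $\mathcal A(\mu_i(\mathbf X_t))$. Here we write

$$
\mu(\mathbf x)=\frac1N\sum_{j}\delta_{x_j},\qquad \mu_i(\mathbf x)=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}.
$$

*Propagation of chaos* means that, for large $N$, the particles behave like independent copies $\bar{\mathbf X}=(\bar X^1,\dots,\bar X^N)$ of a process whose law solves $\partial_t\bar\rho_t=\bar\rho_t\mathcal A(\bar\rho_t)$. For diffusions, one drives both systems by the same noise and compares their trajectories [15]. An abstract model comes with no such noise.

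### 1.1. The abstract framework and its timewise estimate

Lim and Teoh [11] treat Feller generators on a locally compact space under two hypotheses.

- Hypothesis (A) bounds the *transport derivative*, that is, the upper right derivative of $\mathcal W_p^p(\lambda P_t^\mu,\lambda'P_t^\nu)$ at $t=0$, by $\alpha\mathcal W_p^p(\mu,\nu)+\beta\mathcal W_p^p(\lambda,\lambda')$, with $\alpha,\beta\ge0$.
- Hypothesis (A′) requires the $N$ coordinate operators and their sum $\hat{\mathcal A}$ to generate $\mathcal W_p$-continuous Feller semigroups. It also requires a core of $\hat{\mathcal A}$ contained in all the coordinate domains.

Their main result [11, Theorem 5.9] concerns the law $\boldsymbol\rho_t$ of $\mathbf X_t$:

$$
\sup_{t\le T}\mathbf W_p^p(\boldsymbol\rho_t,\bar\rho_t^{\otimes N})\le e^{KT}\mathbf W_p^p(\boldsymbol\rho_0,\bar\rho_0^{\otimes N})+2^{p-1}\alpha\,\zeta_K(T)\sup_{t\le T}\aleph_N(\bar\rho_t), \tag{1.1}
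$$

where $K=\beta+2^{p-1}\alpha$. The notation is listed in Section 1.5.

Thus the existence of the particle system is assumed, and the conclusion involves one time at a time. Remark 5.12 of [11] formulates the pathwise estimate that their method does not give:

$$
\mathbb E\sup_{t\le T}\mathcal W_p^p\big(\mu(\mathbf X_t),\mu(\bar{\mathbf X}_t)\big)\le\big(\mathbb E\,\mathbf d(\mathbf X_0,\bar{\mathbf X}_0)^p+\epsilon_N\big)e^{CT},\qquad \epsilon_N\to0. \tag{1.2}
$$

### 1.2. Related models and methods

Constructing a process by freezing its coefficients goes back to Itô. Our closest precedent is Kolokoltsov [8], who treats bounded Wasserstein-Lipschitz Lévy triplets and obtains pathwise convergence of the scheme. Abstract constructions appear in [1, 3, 6], based respectively on a local error rate, Lipschitz continuity in time, and a commutator condition. We assume none of these.

For nonlinear Markov chains in discrete time, Vuckovic [17] proves $\mathcal W_1$ propagation of chaos, including bounds uniform in time. Optimal couplings of Lévy processes are studied in [7, 10], and [10] notes that existence of a locally optimal coupling is open for general Markov processes. We avoid that problem by iterating one-step couplings and passing to a limit, a device used for Brownian motions by Sturm [14]. Passing from a supermartingale bound to lower moments of a supremum is the idea of the stochastic Grönwall lemma [13].

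For diffusions with nondegenerate noise and regular interactions, faster rates for finitely many marginals are known [2, 9]. We do not improve those results. At the present level of generality the rate $\aleph_N$ is optimal (Remark 5.8).

### 1.3. Main contributions and application

- **Construction.** Hypothesis (A′), local compactness and the Feller property are unnecessary. The particle system exists as a Trotter limit, and it agrees with that of [11] under their hypotheses (Theorem 4.2).
- **Pathwise propagation of chaos.** One coupling of trajectories gives (1.1), maximal inequalities at the same rate, and a bound uniform in time when $\alpha+\beta<0$ (Theorem 5.3 and Corollary 5.4). The $O(N^{-1})$ refinement of [11] is strengthened in the same way.
- **The estimate (1.2).** It holds under a moment condition (Theorem 5.5). Under (A) and (A′) alone, its left side can be infinite for every coupling (Proposition 5.7). For a tagged particle, the optimal general bound has exactly one extra logarithm (Theorem 5.5 and Proposition 5.6).
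- **Lévy-type systems.** Lipschitz continuity of the triplet is enough for a mean-square pathwise estimate (Theorem 6.1).

Our coupling is a limit of Markov chains. We do not claim that the coupled pair is itself Markov.

### 1.4. Organization of the paper

Section 2 collects the coupling and martingale tools. Section 3 proves a convergence theorem for frozen semigroups, from which Section 4 constructs the particle and mean-field processes. Section 5 contains the main estimates and the examples showing their sharpness. Section 6 treats Lévy-type systems.

### 1.5. List of symbols and notations

Throughout, $p\ge1$ and $N\ge2$.

| Symbol | Meaning |
|---|---|
| $\mathcal P_p$, $\mathcal W_p$ | Wasserstein space and distance for the cost $d^p$ |
| $\mathbf d$, $\mathbf W_p$ | The metric $\mathbf d(\mathbf x,\mathbf y)^p=\frac1N\sum_i d(x_i,y_i)^p$ on $\Pi^N$, and its Wasserstein distance |
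| $\aleph_N(\rho)$ | $\int\mathcal W_p^p(\mu_1(\mathbf y),\rho)\,\rho^{\otimes N}(d\mathbf y)$ |
| $\zeta_\beta(t)$ | $\int_0^te^{\beta s}ds$, so that $e^{\beta t}=1+\beta\zeta_\beta(t)$ |
| $\mathbb D$ | The nonnegative dyadic rationals |
| $h$, $\lfloor t\rfloor_h$ | A time step in $\{1,\frac12,\frac14,\dots\}$, and $h\lfloor t/h\rfloor$ |

The cost in [11] is $d^p/p$. This difference affects neither $\alpha,\beta$ nor (1.1).

## 2. Preliminaries

### 2.1. Wasserstein spaces and admissible semigroups

Let $(E,\varrho)$ be a complete separable metric space. Then $(\mathcal P_p(E),\mathcal W_p)$ is complete and separable, and optimal couplings can be chosen measurably in their marginals [16, Theorem 6.18 and Corollary 5.22]. Hence, for Markov kernels $Q,Q'$ and any coupling $\gamma$ of $\lambda,\lambda'$,

$$
\mathcal W_p^p(\lambda Q,\lambda'Q')\le\int\mathcal W_p^p(\delta_xQ,\delta_yQ')\,\gamma(dx,dy). \tag{2.1}
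$$

In particular, if $x\mapsto\delta_xQ\in\mathcal P_p(E)$ is Lipschitz, then $Q$ acts on $\mathcal P_p(E)$ with the same Lipschitz constant.

**Definition 2.1.** A semigroup $\{R_t\}_{t\ge0}$ of Markov kernels is *admissible* if, for every $x$, we have $\delta_xR_t\in\mathcal P_p(E)$ and $\mathcal W_p(\delta_xR_t,\delta_x)\to0$ as $t\searrow0$, and the associated Markov process started at $x$ has a càdlàg version.

### 2.2. Limits of couplings

We regard a chain $(U_n)$ with step $h$ as the process $t\mapsto U_{\lfloor t/h\rfloor}$. *Convergence* of processes means convergence of their finite-dimensional distributions on $\mathbb D$.

**Lemma 2.2.** *Suppose that $X^h\to X$ and $Y^h\to Y$, where $X^h,Y^h$ are defined on a common probability space. Then there are a subsequence and a coupling of $X|_{\mathbb D},Y|_{\mathbb D}$ such that*

$$
\mathbb E F(X,Y)\le\liminf\mathbb E F(X^h,Y^h)
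$$

*for every $F\ge0$ that is lower semicontinuous on $E^{\mathbb D}\times E^{\mathbb D}$.*

*Proof.* The product space is Polish and the marginals converge, so the joint laws are tight. Apply the Prokhorov and portmanteau theorems. ∎

The lemma covers suprema over dyadic times of nonnegative continuous functions, and indicators that such a supremum exceeds $r$. For càdlàg paths and $T\in\mathbb D$, the supremum over $\mathbb D\cap[0,T]$ equals the supremum over $[0,T]$.

### 2.3. Maximal inequalities

The next lemma combines two classical estimates for supermartingales.

**Lemma 2.3.** *Let $Z_n^i,F_n^i\ge0$, $1\le i\le N$, be integrable and adapted to $(\mathcal F_n)$, with $\mathbb E[Z^i_{n+1}\mid\mathcal F_n]\le Z^i_n+F^i_n$. Fix $m$ and put*

$$
e_i=\mathbb EZ_0^i+\sum_{n<m}\mathbb EF_n^i,\qquad \bar e=\frac1N\sum_ie_i.
$$

*The following hold for every $r>0$.*

*(i) $\mathbb P(\max_{n\le m}Z_n^i>r)\le e_i/r$.*

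*(ii) If $Z^1_{n+1},\dots,Z^N_{n+1}$ are conditionally independent given $\mathcal F_n$ for each $n$, then*

$$
\mathbb E\max_{n\le m}\frac1N\sum_i(Z_n^i\wedge r)\le\bar e+3\sqrt{r\bar e/N}.
$$

*Proof.* (i) Stop the supermartingale $Z^i_n-\sum_{k<n}F^i_k$ when $Z^i$ first exceeds $r$.

(ii) Put $Y_n^i=Z_n^i\wedge r$ and $\hat Y_n^i=\mathbb E[Y_{n+1}^i\mid\mathcal F_n]$. Jensen's inequality gives $\hat Y_n^i\le Y_n^i+F_n^i$. Therefore

$$
Y_n^i\le Z_0^i+\sum_{k<n}F_k^i+M_n^i,\qquad M_n^i=\sum_{k<n}(Y^i_{k+1}-\hat Y_k^i).
$$

The function $\psi(y)=2ry-y^2$ is nonnegative, increasing and $2r$-Lipschitz on $[0,r]$. Hence

$$
\mathbb E(Y^i_{n+1}-\hat Y^i_n)^2=\mathbb E\psi(\hat Y^i_n)-\mathbb E\psi(Y^i_{n+1})\le\mathbb E\psi(Y^i_n)-\mathbb E\psi(Y^i_{n+1})+2r\,\mathbb EF^i_n.
$$

Summing gives $\mathbb E(M_m^i)^2\le2re_i$. The martingales $M^i$ are orthogonal by conditional independence. Doob's inequality now gives $\mathbb E\max_{n\le m}|\frac1N\sum_iM_n^i|\le2\sqrt{2r\bar e/N}$. ∎

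## 3. Frozen semigroups and their limits

This preparatory section considers semigroups $R^z$ that depend on a parameter $z\in E$. We construct the dynamics in which the parameter always equals the current state.

**Theorem 3.1.** *Let $\{R^z\}_{z\in E}$ be admissible semigroups. Suppose that, for some $\alpha\ge0$ and $\beta\in\mathbb R$,*

$$
\mathcal W_p^p(\delta_xR_t^z,\delta_yR_t^w)\le e^{\beta t}\varrho(x,y)^p+\alpha\zeta_\beta(t)\varrho(z,w)^p \tag{3.1}
$$

*for all $x,y,z,w,t$. Define $Q_h$ by $\delta_xQ_h=\delta_xR_h^x$. There is an admissible semigroup $S$ with the following properties for all $\lambda,\lambda'\in\mathcal P_p(E)$.*

*(i) The curve $t\mapsto\lambda S_t$ is $\mathcal W_p$-continuous, and $\lambda Q_h^{\lfloor t/h\rfloor}\to\lambda S_t$ in $\mathcal W_p$, locally uniformly in $t$.*

*(ii) $\mathcal W_p^p(\lambda S_t,\lambda'S_t)\le e^{(\alpha+\beta)t}\mathcal W_p^p(\lambda,\lambda')$.*

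*(iii) The $Q_h$-chain $(U_n)$ with initial law $\lambda$ converges to the $S$-process with initial law $\lambda$. Moreover, $h\sum_{nh<T}\mathbb E\varrho(U_{n+1},U_n)^p\to0$ for every $T$.*

No rate of continuity in time is assumed, and bounded sets need not be precompact. The main point is Step 2 below, where the freezing error is shown to satisfy a Grönwall inequality of its own.

*Proof.* Fix $\lambda$ and an integer $T$. Constants $C$ depend only on $p,\alpha,\beta,T$. For $0<u\le1$, put

$$
m_u(x)=\sup_{s\le u}\mathcal W_p(\delta_xR_s^x,\delta_x).
$$

By (2.1) and (3.1), for $s\le1$,

$$
\mathcal W_p(\delta_xR^x_{s+u},\delta_xR^x_s)\le e^{|\beta|}\,\mathcal W_p(\delta_xR_u^x,\delta_x). \tag{3.2}
$$

So $s\mapsto\delta_xR^x_s$ is continuous and $m_u$ is finite. By (3.1), the functions $m_u$ have a common Lipschitz constant. They decrease to zero pointwise as $u\searrow0$, and hence in $L^p(\nu)$ for each $\nu\in\mathcal P_p(E)$.

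Let $X^h$ be the càdlàg process with initial law $\lambda$ that follows $R^z$, with $z=X^h_{nh}$, on each interval $[nh,(n+1)h]$. Its law $\lambda_t^h$ is $\mathcal W_p$-continuous in $t$ by (3.2). Set

$$
a_h(t)=\langle\lambda^h_{\lfloor t\rfloor_h},m_h^p\rangle,\qquad A_h(t)=\int_0^ta_h(s)\,ds.
$$

*Step 1: comparison of two step sizes.* Let $h'\le h$. We couple $(X^h_{jh'})_j$ with the $Q_{h'}$-chain $(U_j)$ by starting them at the same point and coupling each transition optimally. Write $Z_j=\varrho(X^h_{jh'},U_j)^p$. The two parameters at step $j$ are $z_j=X^h_{\lfloor jh'\rfloor_h}$ and $U_j$. Thus (3.1) and the triangle inequality give

$$
\mathbb E[Z_{j+1}\mid\mathcal F_j]\le Z_j+Ch'\big(Z_j+\varrho(z_j,X^h_{jh'})^p\big).
$$

Also, $\mathbb E\varrho(z_j,X^h_{jh'})^p\le a_h(jh')$. The discrete Grönwall inequality and Lemma 2.3(i) yield, for $jh'\le T$,

$$
\mathcal W_p^p(\lambda^h_{jh'},\lambda^{h'}_{jh'})\le\mathbb EZ_j\le CA_h(jh'),\qquad
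\mathbb P\Big(\max_{jh'\le T}Z_j>r\Big)\le\frac{CA_h(T)}r. \tag{3.3}
$$

*Step 2: $A_h(T)\to0$.* The common Lipschitz bound on $m_{h'}$ and (3.3) imply

$$
a_{h'}(t)^{1/p}\le\sup_{s\le T}\|m_{h'}\|_{L^p(\lambda_s^h)}+CA_h(t)^{1/p},\qquad t\le T. \tag{3.4}
$$

Taking $h=1$ shows that the functions $a_{h'}$ are uniformly bounded on $[0,T]$.

For fixed $h$, the norms in (3.4) are continuous in $s$ and decrease to zero as $h'\to0$. By Dini's theorem, their supremum tends to zero. The bounded function $a=\limsup_{h'\to0}a_{h'}$ therefore satisfies $a(t)\le CA_h(t)$ for every $h$. Letting $h\to0$, the reverse Fatou lemma gives

$$
a(t)\le C\int_0^ta(s)\,ds.
$$

Hence $a=0$, and $A_h(T)\to0$ by dominated convergence. This also proves the last assertion of (iii).

*Step 3: the limiting semigroup.* By (3.3), $\lambda_t^{h'}$ is Cauchy for each dyadic $t\le T$. Its limit satisfies $\mathcal W_p^p(\lambda^h_t,\lambda_t)\le CA_h(T)$. The continuous curves $\lambda^h$ thus converge uniformly on $[0,T]$. Denote the limit by $\Phi_t(\lambda)$.

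One step of $Q_h$ multiplies $\mathcal W_p^p$ by at most $1+(\alpha+\beta)\zeta_\beta(h)$. It follows that $\Phi_t$ satisfies the bound in (ii) and that $\Phi_{t+s}=\Phi_t\circ\Phi_s$, first at dyadic times and then by continuity. Define $\delta_xS_t=\Phi_t(\delta_x)$. Testing against bounded continuous functions and using dominated convergence gives $\Phi_t(\lambda)=\lambda S_t$. This proves (i) and (ii).

Suppose that functions $f_h$ are uniformly bounded, uniformly Lipschitz, and converge pointwise to $f$. For dyadic $t$, the functions $Q_h^{t/h}f_h$ then have the same three properties, with limit $S_tf$. Induction on the number of times gives the convergence of finite-dimensional distributions in (iii).

*Step 4: càdlàg paths.* Let $X$ be the $S$-process indexed by $\mathbb D$. Choose $h_k$ with $CA_{h_k}(T)\le4^{-k}$. Letting $h'\to0$ in (3.3) and using Lemma 2.2, we obtain couplings with

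$$
\mathbb P\Big(\sup_{t\in\mathbb D\cap[0,T]}\varrho(X_t^{h_k},X_t)^p>2^{-k}\Big)\le2^{-k}.
$$

Realize them on one space by sampling the $X^{h_k}$ conditionally independently given $X$. By the Borel–Cantelli lemma, the càdlàg paths $X^{h_k}$ are almost surely uniformly Cauchy on $[0,T]$. Their limit is a càdlàg extension of $X$. It has transition kernels $S_t$ at all times, as one sees by approximating times from the right and using the continuity of $(t,x)\mapsto\delta_xS_t$. ∎

## 4. Abstract mean-field systems and their construction

### 4.1. Hypothesis and statements

From now on, $(\Pi,d)$ is a complete separable metric space.

**Hypothesis (S)** (Transport stability). Each $P^\mu$, $\mu\in\mathcal P_p(\Pi)$, is an admissible semigroup. There are $\alpha\ge0$ and $\beta\in\mathbb R$ such that, for all $x,y,\mu,\nu,t$,

$$
\mathcal W_p^p(\delta_xP_t^\mu,\delta_yP_t^\nu)\le e^{\beta t}d(x,y)^p+\alpha\zeta_\beta(t)\mathcal W_p^p(\mu,\nu). \tag{4.1}
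$$

**Remark 4.1.** Hypothesis (A) of [11] implies (S) with the same constants. The semigroups there are conservative, Feller and $\mathcal W_p$-continuous, so they are admissible [4, Theorem 4.2.7]. Inequality (4.1) is the integrated form of the derivative bound [11, Corollary 3.7].

Let $\mathbf P_t^{(i)}$ be the kernel on $\Pi^N$ that moves $x_i$ according to $P_t^{\mu_i(\mathbf x)}$ and fixes the other coordinates. These are the coordinate semigroups of [11]. Define the sequential and simultaneous updates

$$
\mathbf T_h=\mathbf P_h^{(1)}\cdots\mathbf P_h^{(N)},\qquad
\delta_{\mathbf x}\mathbf Q_h=\bigotimes_{i=1}^N\delta_{x_i}P_h^{\mu_i(\mathbf x)}.
$$

**Theorem 4.2** (The particle process). *Assume (S). There is an admissible semigroup $\mathbf S$ on $\Pi^N$ for which the conclusions of Theorem 3.1 hold with $Q_h=\mathbf Q_h$. Moreover:*

*(i) For $\lambda\in\mathcal P_p(\Pi^N)$, we have $\lambda\mathbf T_h^{\lfloor t/h\rfloor}\to\lambda\mathbf S_t$ in $\mathbf W_p$, locally uniformly in $t$.*

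*(ii) If $\Phi,\Psi_1,\dots,\Psi_N\in C_b(\Pi^N)$ satisfy $\mathbf P_t^{(i)}\Phi-\Phi=\int_0^t\mathbf P_s^{(i)}\Psi_i\,ds$ for all $i,t$, then*

$$
\mathbf S_t\Phi-\Phi=\int_0^t\mathbf S_s\sum_i\Psi_i\,ds.
$$

*(iii) Under (A) and (A′), we have $\mathbf S_t=e^{t\hat{\mathcal A}}$.*

For $\bar\rho_0\in\mathcal P_p(\Pi)$, set $\rho_0^h=\bar\rho_0$ and $\rho_{n+1}^h=\rho_n^hP_h^{\rho_n^h}$. The *mean-field chain* has initial law $\bar\rho_0$ and transition kernel $P_h^{\rho_n^h}$ at step $n$. Its marginals are the $\rho_n^h$.

**Theorem 4.3** (The mean-field process). *Assume (S). The mean-field chains converge to a càdlàg process $\bar X$. Its marginals $\bar\rho_t$ form a $\mathcal W_p$-continuous curve, and $\rho^h_{\lfloor t/h\rfloor}\to\bar\rho_t$ locally uniformly. The maps $\bar\rho_0\mapsto\bar\rho_t$ form a semiflow and are $e^{(\alpha+\beta)t/p}$-Lipschitz. Under (A), $\bar\rho$ is the $\mathcal W_p$-stable solution of [11, Theorem 4.4].*

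### 4.2. Proofs of Theorems 4.2 and 4.3

*Proof of Theorem 4.2.* Matching points with equal labels gives

$$
\mathcal W_p^p(\mu_i(\mathbf z),\mu_i(\mathbf w))\le\frac1{N-1}\sum_{j\ne i}d(z_j,w_j)^p. \tag{4.2}
$$

The average of the right side over $i$ is $\mathbf d(\mathbf z,\mathbf w)^p$. Using product couplings, we see that the admissible semigroups $\delta_{\mathbf x}R_t^{\mathbf z}=\bigotimes_i\delta_{x_i}P_t^{\mu_i(\mathbf z)}$ satisfy (3.1) on $(\Pi^N,\mathbf d)$. Theorem 3.1 provides $\mathbf S$.

(i) By (4.1), the kernels $\mathbf P_s^{(i)}$, $s\le1$, act on $\mathcal P_p(\Pi^N)$ with a common Lipschitz constant. Start a $\mathbf T_h$-chain $\mathbf Y_n$ and a $\mathbf Q_h$-chain $\mathbf U_n$ at the same point. Within each step, update the coordinates in order, coupling each pair optimally given everything sampled so far. Both chains then have the correct laws.

The two mean-field measures used for coordinate $i$ have transport cost at most

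$$
\frac1{N-1}\Big[\sum_{j<i}d(Y_{n+1}^j,U_n^j)^p+\sum_{j>i}d(Y_n^j,U_n^j)^p\Big]
\le2\mathbf d(\mathbf Y_{n+1},\mathbf U_n)^p+2\mathbf d(\mathbf Y_n,\mathbf U_n)^p.
$$

The finite numbers $u_n=\mathbb E\,\mathbf d(\mathbf Y_n,\mathbf U_n)^p$ therefore satisfy

$$
u_{n+1}\le u_n+Ch\big(u_n+u_{n+1}+\mathbb E\,\mathbf d(\mathbf U_{n+1},\mathbf U_n)^p\big).
$$

For small $h$, absorb $Chu_{n+1}$ into the left side. Grönwall's inequality and Theorem 3.1(iii) give $\max_{nh\le T}u_n\to0$.

(ii) Telescoping gives

$$
G_h:=\frac{\mathbf T_h\Phi-\Phi}h=\sum_i\frac1h\int_0^h\mathbf P_h^{(1)}\cdots\mathbf P_h^{(i-1)}\mathbf P_s^{(i)}\Psi_i\,ds.
$$

These functions are uniformly bounded. If $\mathbf x_h\to\mathbf x$, then $G_h(\mathbf x_h)\to\sum_i\Psi_i(\mathbf x)$, because the kernels have a common Lipschitz constant and $\delta_{\mathbf x}\mathbf P_s^{(j)}\to\delta_{\mathbf x}$. By (i), we may pass to the limit in

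$$
\mathbf T_h^{\lfloor t/h\rfloor}\Phi-\Phi=\int_0^{\lfloor t\rfloor_h}\mathbf T_h^{\lfloor s/h\rfloor}G_h\,ds.
$$

(iii) Part (ii) gives $\mathbf S_t\Phi-\Phi=\int_0^t\mathbf S_s\hat{\mathcal A}\Phi\,ds$ on the core from (A′), and hence on $D(\hat{\mathcal A})$. For $\Phi$ in this domain, $s\mapsto\mathbf S_se^{(t-s)\hat{\mathcal A}}\Phi(\mathbf x)$ has derivative zero. The domain is dense in $C_0(\Pi^N)$, so the semigroups agree. ∎

*Proof of Theorem 4.3.* Take $E=\Pi\times\mathcal P_p(\Pi)$, with $\varrho^p=d^p+\mathcal W_p^p$, and set

$$
\delta_{(x,\rho)}R_t^{(z,\nu)}=\delta_xP_t^\nu\otimes\delta_{\rho P_t^\nu}.
$$

The curve $t\mapsto\rho P_t^\nu$ is continuous at zero by (2.1) and dominated convergence. It is then continuous everywhere, as in (3.2). These semigroups are therefore admissible, and they satisfy (3.1) with constants $2\alpha,\beta$.

The $Q_h$-chain started from $\bar\rho_0\otimes\delta_{\bar\rho_0}$ is the mean-field chain paired with its law. Theorem 3.1 gives the convergence statements. The map $\rho\mapsto\rho P_h^\rho$ multiplies $\mathcal W_p^p$ by at most $1+(\alpha+\beta)\zeta_\beta(h)$, which gives the semiflow property and the Lipschitz bound.

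By definition, the $\mathcal W_p$-stable solution $\rho^*$ is the locally uniform limit of the scheme $\lambda_0=\bar\rho_0$, $\lambda_{n+1}=\lambda_nP_h^{\rho^*_{(n+1)h}}$. For $w_n=\mathcal W_p^p(\rho_n^h,\lambda_n)$, inequality (4.1) gives

$$
w_{n+1}\le(1+Ch)w_n+Ch\,\mathcal W_p^p(\lambda_n,\rho^*_{(n+1)h}).
$$

The last distance tends to zero uniformly on bounded time intervals. Hence $\rho^*=\bar\rho$. ∎

## 5. Pathwise propagation of chaos in the abstract mean-field model

### 5.1. Main estimates

The next definition lets us treat general Wasserstein dependence and averaged dependence together.

**Definition 5.1.** A *gauge* for (S) is a continuous function $(y,\mu,\nu)\mapsto\sigma_y(\mu,\nu)$ such that each $\sigma_y$ is a pseudometric bounded by $\mathcal W_p$, and

$$
\mathcal W_p^p(\delta_xP_t^\mu,\delta_yP_t^\nu)\le e^{\beta t}d(x,y)^p+\alpha\int_0^te^{\beta(t-s)}\big\langle\delta_yP_s^\nu,\sigma_\bullet(\mu,\nu)^p\big\rangle\,ds. \tag{5.1}
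$$

Its *sampling error* is

$$
\aleph_N^\sigma(\rho)=\int\sigma_{y_1}(\mu_1(\mathbf y),\rho)^p\,\rho^{\otimes N}(d\mathbf y)\le\aleph_N(\rho).
$$

**Remark 5.2.** The choice $\sigma=\mathcal W_p$ is always a gauge, with sampling error $\aleph_N$.

Hypothesis (H) of [11] gives a second example, with $p=2$. It bounds the transport derivative at $(\delta_x,\delta_y)$ by $\beta d(x,y)^2+\alpha\sigma_x(\mu,\nu)^2$, where

$$
\sigma_x(\mu,\nu)=\Big\|\int\varphi(x,z)\,(\mu-\nu)(dz)\Big\|
$$

and $\varphi$ is a Hilbert-valued Lipschitz map, which we normalize to be $1$-Lipschitz in $z$. By symmetry, $\sigma_x$ may be replaced by $\sigma_y$. Theorem 3.4 of [11] states that this derivative bound is equivalent to its integrated form (5.1). Computing the variance of an independent average gives, for any $o\in\Pi$,

$$
\aleph_N^\sigma(\rho)\le\frac1{N-1}\int d(o,z)^2\rho(dz).
$$

Fix a gauge, initial laws $\boldsymbol\rho_0\in\mathcal P_p(\Pi^N)$ and $\bar\rho_0\in\mathcal P_p(\Pi)$, and any $\theta\in(0,1)$. Put

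$$
K=\beta+\alpha\theta^{1-p},\qquad K_*=\max(\beta,0)+\alpha\theta^{1-p},\qquad B=\alpha(1-\theta)^{1-p},
$$

and define

$$
w_0=\mathbf W_p^p(\boldsymbol\rho_0,\bar\rho_0^{\otimes N}),\qquad
\mathcal E_N(T)=e^{K_*T}w_0+B\int_0^Te^{K_*(T-s)}\aleph_N^\sigma(\bar\rho_s)\,ds.
$$

**Theorem 5.3** (Pathwise propagation of chaos). *Assume (S). There is a coupling of the particle process $\mathbf X$ started from $\boldsymbol\rho_0$ with $N$ independent mean-field processes $\bar{\mathbf X}$ started from $\bar\rho_0$ such that, for all $t,T\ge0$ and $r>0$,*

$$
\mathbf W_p^p(\boldsymbol\rho_t,\bar\rho_t^{\otimes N})\le\mathbb E\,\mathbf d(\mathbf X_t,\bar{\mathbf X}_t)^p\le e^{Kt}w_0+B\int_0^te^{K(t-s)}\aleph_N^\sigma(\bar\rho_s)\,ds, \tag{5.2}
$$

$$
\frac1N\sum_i\mathbb P\Big(\sup_{t\le T}d(X_t^i,\bar X_t^i)^p>r\Big)\le\frac{\mathcal E_N(T)}r, \tag{5.3}
$$

$$
\mathbb E\sup_{t\le T}\frac1N\sum_i\big(d(X_t^i,\bar X_t^i)^p\wedge r\big)\le\mathcal E_N(T)+3\sqrt{\frac{r\,\mathcal E_N(T)}N}. \tag{5.4}
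$$

*If $\boldsymbol\rho_0$ is symmetric, the pairs $(X^i,\bar X^i)$ can be taken exchangeable.*

For $\sigma=\mathcal W_p$, $\theta=\frac12$ and $\beta\ge0$, estimate (5.2) gives (1.1) with the same constants. With the second gauge of Remark 5.2 and $w_0=0$, all three bounds are $O(N^{-1})$.

**Corollary 5.4.** *Assume (S).*

*(i) For every $T$, we have $\sup_{t\le T}\aleph_N(\bar\rho_t)\to0$. For $0<s<p$,*

$$
\frac1N\sum_i\mathbb E\sup_{t\le T}d(X_t^i,\bar X_t^i)^s\le\frac p{p-s}\,\mathcal E_N(T)^{s/p}.
$$

*For symmetric initial laws with $w_0\to0$, any fixed number of particle trajectories therefore converge in law to independent mean-field trajectories.*

*(ii) If $\alpha+\beta<0$, choose $\theta$ with $K<0$. Then, for all $t\ge0$,*

$$
\mathbf W_p^p(\boldsymbol\rho_t,\bar\rho_t^{\otimes N})\le e^{Kt}w_0+\frac B{|K|}\sup_{s\ge0}\aleph^\sigma_N(\bar\rho_s),
$$

*and this supremum tends to zero as $N\to\infty$.*

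At the endpoint $s=p$ we need a moment condition. It holds automatically when $\Pi$ is bounded.

**Hypothesis (M)** (Higher moments). There are $q>p$, $o\in\Pi$, $c\ge0$ and a continuous function $V\ge1+d(o,\cdot)^q$ such that

$$
P_t^\mu V\le V+ct\big(V+\langle\mu,V\rangle\big),\qquad t\le1,\quad\mu\in\mathcal P_p(\Pi).
$$

**Theorem 5.5** (Endpoint estimates). *Assume (S) and (M), with $\langle\bar\rho_0,V\rangle\le M$ and $\frac1N\sum_i\mathbb EV(X_0^i)\le M$. For each $\eta>0$, the same coupling satisfies*

$$
\mathbb E\sup_{t\le T}\mathcal W_p^p\big(\mu(\mathbf X_t),\mu(\bar{\mathbf X}_t)\big)\le\mathbb E\sup_{t\le T}\mathbf d(\mathbf X_t,\bar{\mathbf X}_t)^p\le(1+\eta)\mathcal E_N(T)+CN^{-(q-p)/q}, \tag{5.5}
$$

$$
\frac1N\sum_i\mathbb E\sup_{t\le T}d(X_t^i,\bar X_t^i)^p\le C\,\mathcal E_N(T)\log\Big(e+\frac1{\mathcal E_N(T)}\Big). \tag{5.6}
$$

*Here $C$ depends only on $p,q,c,M,T,\eta$, and the right side of (5.6) is zero if $\mathcal E_N(T)=0$.*

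Taking $\eta=T$ gives (1.2). On $\mathbb R^d$, the term $N^{-(q-p)/q}$ already occurs in the Fournier–Guillin bound for $\aleph_N$ under a $q$-th moment [5, Theorem 1]. So (5.5) has the same order as the timewise rate obtained from that bound.

### 5.2. Proof of Theorem 5.3

The strategy is to couple the discrete schemes one particle at a time. The resulting estimates are uniform in $h$ and lower semicontinuous, so they survive the limit.

*Step 1: the coupled chains.* Choose $(\mathbf U_0,\bar{\mathbf U}_0)$ to be an optimal coupling of $\boldsymbol\rho_0$ and $\bar\rho_0^{\otimes N}$. Given the past $\mathcal F_n$, sample the pairs $(U_{n+1}^i,\bar U_{n+1}^i)$ independently, using optimal couplings of

$$
\delta_{U_n^i}P_h^{\mu_i(\mathbf U_n)}\qquad\text{and}\qquad\delta_{\bar U_n^i}P_h^{\rho_n^h}.
$$

Then $\mathbf U$ is the $\mathbf Q_h$-chain. The conditional law of $\bar{\mathbf U}_{n+1}$ is $\bigotimes_i\delta_{\bar U_n^i}P_h^{\rho_n^h}$, so the $\bar U^i$ are independent mean-field chains.

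*Step 2: the one-step estimate.* Write $Z_n^i=d(U_n^i,\bar U_n^i)^p$ and $\zeta=\zeta_\beta(h)$. For every $y$,

$$
\sigma_y(\mu_i(\mathbf U_n),\rho_n^h)\le\mathcal W_p(\mu_i(\mathbf U_n),\mu_i(\bar{\mathbf U}_n))+\sigma_y(\mu_i(\bar{\mathbf U}_n),\rho_n^h).
$$

Insert this in (5.1). Using (4.2) and $(a+b)^p\le\theta^{1-p}a^p+(1-\theta)^{1-p}b^p$, we obtain

$$
\mathbb E[Z_{n+1}^i\mid\mathcal F_n]\le Z_n^i+\zeta\Big[\beta Z_n^i+\frac{\alpha\theta^{1-p}}{N-1}\sum_{j\ne i}Z_n^j+B\xi_n^i\Big], \tag{5.7}
$$

where

$$
\xi_n^i=\frac1\zeta\int_0^he^{\beta(h-s)}\big\langle\delta_{\bar U_n^i}P_s^{\rho_n^h},\sigma_\bullet(\mu_i(\bar{\mathbf U}_n),\rho_n^h)^p\big\rangle\,ds.
$$

By independence, $\kappa_n=\mathbb E\xi_n^i$ is a weighted average over $s\le h$ of $G(\rho_n^hP_s^{\rho_n^h},\rho_n^h)$, where

$$
G(\lambda,\rho)=\int\sigma_{y_1}(\mu_1(\mathbf y),\rho)^p\,(\lambda\otimes\rho^{\otimes(N-1)})(d\mathbf y).
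$$

The integrand is jointly continuous. It is bounded by $\mathcal W_p^p(\mu_1(\mathbf y),\rho)$, which is uniformly integrable along $\mathcal W_p$-convergent sequences. Hence $G$ is continuous. By (4.1), the map $(s,\rho)\mapsto\rho P_s^\rho$ is also continuous. Theorem 4.3 now gives

$$
\kappa_{\lfloor t/h\rfloor}\to\aleph_N^\sigma(\bar\rho_t)\quad\text{locally uniformly in }t. \tag{5.8}
$$

*Step 3: iteration.* Put $v_n=\frac1N\sum_i\mathbb EZ_n^i$. Averaging (5.7) gives

$$
v_0=w_0,\qquad v_{n+1}\le(1+K\zeta)v_n+B\zeta\kappa_n. \tag{5.9}
$$

Here $1+K\zeta>0$ and $\zeta/h\to1$. By (5.8), $\limsup_{h\to0}v_{\lfloor t/h\rfloor}$ is at most the right side of (5.2).

Let $F_n^i\ge0$ be $\zeta$ times the bracket in (5.7), with $\beta$ replaced by $\max(\beta,0)$. Let $\bar e_m$ be the corresponding quantity $\bar e$ of Lemma 2.3. Since $v_n\le\bar e_n$,

$$
\bar e_{n+1}=\bar e_n+\zeta(K_*v_n+B\kappa_n)\le(1+K_*\zeta)\bar e_n+B\zeta\kappa_n.
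$$

Thus $\limsup_{h\to0}\bar e_{T/h}\le\mathcal E_N(T)$ for dyadic $T$. Both parts of Lemma 2.3 apply, because the pairs were sampled conditionally independently.

*Step 4: passage to the limit.* Theorems 4.2 and 4.3 and Lemma 2.2 give one coupling of $\mathbf X$ and $\bar{\mathbf X}$ that satisfies (5.2)–(5.4) for all dyadic $t,T$. Approximation from the right and Fatou's lemma extend the estimates to all times.

If $\boldsymbol\rho_0$ is symmetric, so is the law of $\mathbf X$, since $\mathbf Q_h$ commutes with permutations. Relabelling both systems by one independent uniform permutation makes the pairs exchangeable and preserves the estimates. ∎

### 5.3. Proofs of Corollary 5.4 and Theorem 5.5

Let $\pi(r)$ denote the left side of (5.3), and write $\mathcal E=\mathcal E_N(T)$.

*Proof of Corollary 5.4.* Coupling the samples optimally and applying Minkowski's inequality shows that $\aleph_N^{1/p}$ is $2$-Lipschitz on $\mathcal P_p(\Pi)$. By the law of large numbers, it tends to zero at finitely supported measures. These are dense, so $\aleph_N\to0$ uniformly on compact sets. This applies to $\{\bar\rho_t:t\le T\}$. The moment bound in (i) follows from

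$$
\int_0^\infty\pi(u^{p/s})\,du\le\int_0^\infty\min(1,\mathcal Eu^{-p/s})\,du=\frac p{p-s}\mathcal E^{s/p}.
$$

The inequality in (ii) follows from (5.2). When $\alpha+\beta<0$, the semiflow of Theorem 4.3 consists of commuting strict contractions. Hence $\bar\rho_t$ converges to their common fixed point, and the whole orbit is relatively compact. ∎

*Proof of Theorem 5.5.* Apply Lemma 2.3(i) to $V(U_n^i)$, with

$$
F_n^i=ch\big(V(U_n^i)+\langle\mu_i(\mathbf U_n),V\rangle\big).
$$

Averaging over $i$ gives $\bar e_m\le M(1+2ch)^m$. The same argument applies to $V(\bar U_n^i)$, with $\rho_n^h$ in place of $\mu_i(\mathbf U_n)$. The resulting tail bounds pass to the limit.

If $d(x,y)^p>r$, then $V(x)$ or $V(y)$ exceeds $2^{-q}r^{q/p}$. Together with (5.3), this gives

$$
\pi(r)\le\min\big(1,\ \mathcal E/r,\ Cr^{-q/p}\big). \tag{5.10}
$$

Split each $d^p$ into $d^p\wedge r$ and $(d^p-r)_+$. By (5.4) and (5.10),

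$$
\mathbb E\sup_{t\le T}\mathbf d(\mathbf X_t,\bar{\mathbf X}_t)^p
\le\mathcal E+3\sqrt{\frac{r\mathcal E}N}+\int_r^\infty\pi(u)\,du
\le(1+\eta)\mathcal E+\frac{9r}{4\eta N}+Cr^{1-q/p}.
$$

The choice $r=N^{p/q}$ proves the second inequality of (5.5). The first follows by matching labels.

The left side of (5.6) equals $\int_0^\infty\pi$. For $0<\mathcal E<1$, split this integral at $\mathcal E$ and $\mathcal E^{-p/(q-p)}$, and use the three bounds of (5.10) in order. The result is at most

$$
\mathcal E+\frac q{q-p}\mathcal E\log\frac1{\mathcal E}+C\mathcal E.
$$

For $\mathcal E\ge1$ the integral is at most $C$, and for $\mathcal E=0$ it vanishes. ∎

### 5.4. Sharpness of the estimates

In the next two propositions, $p\ge1$ is arbitrary and $\boldsymbol\rho_0=\bar\rho_0^{\otimes N}$.

**Proposition 5.6** (The logarithm is necessary). *There is a model on a compact space satisfying (A) and (A′), with $\aleph_N(\bar\rho_t)=\aleph_N(\bar\rho_0)\asymp N^{-1/2}$, for which the following holds. For some $c>0$, all large $N$, and every coupling,*

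$$
\mathbb E\sup_{t\le1}d(X_t^i,\bar X_t^i)^p\ge cN^{-1/2}\log N,\qquad 1\le i\le N.
$$

**Proposition 5.7** (The moment condition cannot be dropped). *There is a model satisfying (A) and (A′), with $\aleph_N(\bar\rho_t)=\aleph_N(\bar\rho_0)\asymp N^{-1/2}$, such that for every $N$ and every coupling,*

$$
\mathbb E\sup_{t\le2}\mathcal W_p^p\big(\mu(\mathbf X_t),\mu(\bar{\mathbf X}_t)\big)=\infty.
$$

Both examples live on $\Pi=\{0,1\}\times I$, where $0\in I\subset[0,\infty)$, with

$$
d((s,v),(s',v'))^p=|s-s'|+|v-v'|.
$$

The *spin* $s$ never changes. The motion of $v$ depends on $\mu$ only through

$$
g(\mu)=\big|\mu(\{s=1\})-\tfrac12\big|,\qquad\text{where}\quad|g(\mu)-g(\nu)|\le\mathcal W_p^p(\mu,\nu).
$$

The state $v=0$ is absorbing when $g=0$. We take $\bar\rho_0=\frac12(\delta_{(0,0)}+\delta_{(1,0)})$, so the mean-field trajectories are constant.

Given the spins, the particles move independently. Particle $1$ has the constant parameter

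$$
G_N=\Big|\frac{\mathrm{Bin}(N-1,\frac12)}{N-1}-\frac12\Big|,
$$

and $\aleph_N(\bar\rho_0)=\mathbb EG_N\asymp N^{-1/2}$.

In this situation (A) implies (A′). Indeed, on each of the $2^N$ spin sectors the particle semigroup is a tensor product of Feller semigroups. The algebraic tensor product of their domains is the required core.

*Proof of Proposition 5.6.* Take $I=[0,1]$ and the Wright–Fisher diffusion

$$
dv_t=g(1-v_t)\,dt+\sqrt{v_t(1-v_t)}\,dW_t.
$$

It is Feller [4, Theorem 8.2.8]. The diffusion coefficient is $\frac12$-Hölder, so the difference of two solutions driven by the same Brownian motion has no local time at zero [12, Section IX.3]. Tanaka's formula gives

$$
\mathbb E|v_t-v'_t|\le|v_0-v'_0|+t|g-g'|.
$$

Thus (A) holds with $\alpha=1$ and $\beta=0$.

Let $v_0=0$ and $0<2g\le r\le\frac1{10}$, and let $\tau$ be the hitting time of $r$. We have

$$
\mathbb Ev_{t\wedge\tau}=g\,\mathbb E\int_0^{t\wedge\tau}(1-v_u)\,du.
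$$

This gives $\mathbb Ev_{1\wedge\tau}\le g$, so $\mathbb P(\tau\le1)\le g/r\le\frac12$. The same identity then gives $\mathbb Ev_{t\wedge\tau}\ge\frac9{20}gt$ for $t\le1$. Next, Itô's formula for $v^2$ yields

$$
\frac9{10}\int_0^1\mathbb E[v_t;\tau>t]\,dt\le\mathbb Ev_{1\wedge\tau}^2\le rg\le\frac g{10}.
$$

Integrate the inequality $r\mathbb P(\tau\le1)\ge\mathbb Ev_{t\wedge\tau}-\mathbb E[v_t;\tau>t]$ over $t\in[0,1]$. We obtain

$$
r\,\mathbb P(\tau\le1)\ge\frac{9g}{40}-\frac g9\ge\frac g{10}.
$$

Dividing by $r$ and integrating over $r\in[2g,\frac1{10}]$ gives

$$
\mathbb E\sup_{t\le1}v_t\ge\frac g{10}\log\frac1{20g}.
$$

By the central limit theorem, $\mathbb P(N^{-1/2}\le G_N\le2N^{-1/2})$ has a positive limit. In every coupling, $d(X_t^1,\bar X_t^1)^p$ is at least the $v$-coordinate of $X_t^1$. This proves the claim for $i=1$, and the other particles have the same law. ∎

*Proof of Proposition 5.7.* Take $I=\{2^k-1:k\ge0\}$ and write $v_t=2^{J_t}-1$. The chain $J$ moves from $k$ to $k+1$ at rate $k$, and to $k-1$ at rate $2k$. For each $j\ge1$, it also makes an *extra jump* to $k\vee j$ at rate $g2^{-j}j^{-2}$.

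*Verification of (A).* The birth–death part is Feller by the branching property. The extra jumps form a bounded perturbation that preserves $C_0$.

Couple two chains as follows. Their birth–death moves are independent when the states differ and identical when they agree. They share extra jumps at rates $(g\wedge g')2^{-j}j^{-2}$, and the chain with the larger parameter makes the remaining ones alone.

The birth–death moves contribute zero drift to $|2^J-2^{J'}|$, and the shared jumps do not increase it. An unshared jump of type $j$ increases it by at most $2^j$. Dynkin's formula and Fatou's lemma give

$$
\mathbb E|v_t-v'_t|\le|v_0-v'_0|+2t|g-g'|,\qquad \mathbb Ev_t\le v_0+2gt.
$$

The second bound and weak continuity give $\mathcal W_p$-continuity at $t=0$. The first bound extends this to all times and initial laws, as in the proof of Theorem 4.3. Hence (A) holds with $\alpha=2$ and $\beta=0$.

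*The lower bound.* First let $g=0$ and $J_0=j$, and let $\tau_m$ be the hitting time of $m>j$. Let $\mathbb P_j^*$ be the law with the birth and death rates exchanged. The holding rates are unchanged, and a path from $j$ to $m$ has $m-j$ more births than deaths. Therefore

$$
\mathbb P_j(\tau_m\le1)=2^{j-m}\,\mathbb P_j^*(\tau_m\le1).
$$

Under $\mathbb P^*_j$, the variable $J_1$ is a sum of $j$ independent identically distributed variables with mean $e>2$. Thus $\mathbb P_j^*(\tau_{2j}\le1)\ge\frac12$ for large $j$, and

$$
\mathbb E_j\sup_{t\le1}2^{J_t}\ge\sum_{m=j+1}^{2j}2^{m-1}\mathbb P_j(\tau_m\le1)\ge j\,2^{j-2}.
$$

The coupling above preserves order, so this bound also holds for $g>0$.

Now let $g>0$ and $J_0=0$. The first jump occurs before time $1$ and lands at $j$ with probability $c_g2^{-j}j^{-2}$, where $c_g>0$. Since $\sum_j1/j=\infty$, the strong Markov property gives $\mathbb E\sup_{t\le2}v_t=\infty$.

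Finally, $\mathbb P(G_N>0)>0$, and $\mathcal W_p^p(\mu(\mathbf X_t),\mu(\bar{\mathbf X}_t))$ is at least $1/N$ times the $v$-coordinate of $X_t^1$. ∎

**Remark 5.8** (The rate $\aleph_N$ is optimal). Let $\rho\in\mathcal P_p(\Pi_0)$ be arbitrary, and give $\Pi_0\times\mathbb R$ the $\ell^p$ product metric. Freeze the first coordinate. Let the second move with speed $\mathcal W_p(\mu^0,\rho)$, where $\mu^0$ is the first marginal of $\mu$. Young's inequality gives (S) with $\alpha=1$ and $\beta=p-1$.

The law $\bar\rho_0=\rho\otimes\delta_0$ is stationary. Starting from $\bar\rho_0^{\otimes N}$, the second coordinates alone give

$$
\mathbf W_p^p(\boldsymbol\rho_t,\bar\rho_t^{\otimes N})\ge t^p\aleph_N(\bar\rho_0).
$$

**Remark 5.9** (The condition $\alpha+\beta<0$ is sharp). Consider $dX_t=(\int z\,\mu(dz)-X_t)\,dt+dW_t$ on $\mathbb R$. Synchronous coupling and convexity give (S) with $\alpha=1$ and $\beta=-1$. Start all particles at zero. Their empirical mean is a Brownian motion with variance $t/N$, whereas $\bar X$ is a centered Ornstein–Uhlenbeck process. Hence $\sup_t\mathbf W_p(\boldsymbol\rho_t,\bar\rho_t^{\otimes N})=\infty$ for every $N$.

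## 6. Lévy-type mean-field systems and pathwise propagation of chaos

### 6.1. Hypothesis and statement

Let $\Pi=\mathbb R^d$ and $p=2$. Consider

$$
\mathcal A(\mu)\phi(x)=b\cdot\nabla\phi(x)+\tfrac12\operatorname{tr}[aD^2\phi(x)]+\int\big[\phi(x+u)-\phi(x)-u\cdot\nabla\phi(x)\big]\,\Theta(du), \tag{6.1}
$$

where the Lévy triplet $(b,a,\Theta)$ is evaluated at $(x,\mu)$ and $\int|u|^2\,d\Theta<\infty$.

Let $\mathcal W_{\mathcal S}(a,a')$ be the $\mathcal W_2$-distance between the centered Gaussian laws with covariances $a,a'$. Let $\mathcal W_\Lambda(\Theta,\Theta')^2$ be the infimum of $\int|u-u'|^2\,d\Omega$ over Lévy measures $\Omega$ on $\mathbb R^{2d}$ whose marginals agree with $\Theta,\Theta'$ away from the origin.

**Hypothesis (L)** (Lipschitz triplets). For some $L>0$, the triplets $(b,a,\Theta)$ at $(x,\mu)$ and $(b',a',\Theta')$ at $(y,\nu)$ always satisfy

$$
|b-b'|^2+\mathcal W_{\mathcal S}(a,a')^2+\mathcal W_\Lambda(\Theta,\Theta')^2\le L\big(|x-y|^2+\mathcal W_2^2(\mu,\nu)\big).
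$$

The one-sided Hypothesis ($\Lambda$) of [11] implies (A), so Sections 4 and 5 apply to it without (A′). That hypothesis still assumes that each $\mathcal A(\mu)$ is a Feller generator. Under (L) no generation assumption is needed, and the Feller property can actually fail. For example, $b=-x$, $a=0$, $\Theta=\delta_{-x}$ gives $P_t\phi=e^{-t}\phi+(1-e^{-t})\phi(0)$, which does not preserve $C_0$.

**Theorem 6.1.** *Assume (L).*

*(i) There are semigroups $P^\mu$ satisfying (S), with $\alpha=L$ and $\beta=2+L$, such that*

$$
P_t^\mu\phi-\phi=\int_0^tP_s^\mu\mathcal A(\mu)\phi\,ds \tag{6.2}
$$

*whenever $\phi$ is linear or belongs to $C_c^2$. The particle process solves the martingale problem for $\hat{\mathcal A}$ on $C_c^2((\mathbb R^d)^N)$.*

*(ii) For a constant $C=C(L,T)$, the coupling of Theorem 5.3 satisfies*

$$
\frac1N\sum_i\mathbb E\sup_{t\le T}|X_t^i-\bar X_t^i|^2\le C\Big(\mathbf W_2^2(\boldsymbol\rho_0,\bar\rho_0^{\otimes N})+\int_0^T\aleph_N(\bar\rho_s)\,ds\Big).
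$$

The construction of $P^\mu$ in (i) is essentially that of Kolokoltsov [8], who proves it for bounded triplets. We derive it from Theorem 3.1 for completeness. The use of Doob's inequality in (ii) also follows [8].

### 6.2. Proof of Theorem 6.1

(i) Let $R^{z,\mu}$ be the Lévy semigroup with the triplet frozen at $(z,\mu)$, and let $\mathcal L^{z,\mu}$ be its generator. Couple the Gaussian parts optimally. Independently, couple the compensated jumps through a Lévy measure $\Omega$, and take the infimum over $\Omega$. This gives

$$
\begin{aligned}
\mathcal W_2^2(\delta_xR_t^{z,\mu},\delta_yR_t^{w,\nu})
&\le|x-y+t(b-b')|^2+t\,\mathcal W_{\mathcal S}(a,a')^2+t\,\mathcal W_\Lambda(\Theta,\Theta')^2\\
&\le e^{2t}|x-y|^2+L\zeta_2(t)\big(|z-w|^2+\mathcal W_2^2(\mu,\nu)\big),
\end{aligned}
$$

where we used $t+t^2\le\zeta_2(t)$. For fixed $\mu$, Theorem 3.1 yields an admissible semigroup $P^\mu$. Iterating the displayed bound with $z=x$, $w=y$ and $t=h$, and then letting $h\to0$, gives (4.1) with the stated constants.

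By (L), the quantity $|b|^2+\operatorname{tr}a+\int|u|^2d\Theta$ grows at most quadratically in $(x,\mu)$. For $\phi$ as in the statement, the jump integrand $f$ in (6.1) satisfies

$$
|f(u)-f(u')|\le C(|u|+|u'|)\,|u-u'|.
$$

Hence $\mathcal L^{z,\mu}\phi(x)$ is jointly continuous in $(z,\mu,x)$. For fixed $\mu$, it is bounded by $C(1+|z|^2)$. By Dynkin's formula, $(Q_h\phi-\phi)/h$ converges locally uniformly to $\mathcal A(\mu)\phi$, with a uniform quadratic bound. The laws of the scheme converge in $\mathcal W_2$, so the telescoping argument of Theorem 4.2(ii) gives (6.2).

For $\Phi\in C_c^2((\mathbb R^d)^N)$, let $\Psi_i(\mathbf x)$ be the result of applying $\mathcal A(\mu_i(\mathbf x))$ in the $i$-th variable. This function is continuous, and it vanishes unless the other coordinates lie in a fixed compact set. For large $|x_i|$,

$$
|\Psi_i(\mathbf x)|\le\|\Phi\|_\infty\,\Theta\big(\{|u|\ge|x_i|/2\}\big)\le C
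$$

by Chebyshev's inequality. Thus $\Psi_i\in C_b$. The martingale property follows from (6.2), Theorem 4.2(ii) and the Markov property.

(ii) By (6.2) for linear functions, the mean displacement from $x$ under $P_h^\mu$ is $\int_0^hP_s^\mu[b(\cdot,\mu)](x)\,ds$. By (L) and (S), this is $Ch$-Lipschitz in $(x,\mu)$.

Use the coupled chains of Section 5.2 with $\sigma=\mathcal W_2$. For $\Delta_n^i=U_n^i-\bar U_n^i$, write

$$
\Delta_{n+1}^i=\Delta_n^i+hD_n^i+(M_{n+1}^i-M_n^i),
$$

where $D_n^i$ is $\mathcal F_n$-measurable and $M^i$ is a martingale starting at zero. The Lipschitz bound gives $|D_n^i|^2\le C\big(Z_n^i+\mathcal W_2^2(\mu_i(\mathbf U_n),\rho_n^h)\big)$. By (4.2),

$$
\frac1N\sum_i\mathbb E|D_n^i|^2\le C(v_n+\kappa_n).
$$

Orthogonality gives

$$
\mathbb E|M_{n+1}^i-M_n^i|^2=\mathbb EZ_{n+1}^i-\mathbb E|\Delta_n^i+hD_n^i|^2
\le\mathbb EZ_{n+1}^i-\mathbb EZ_n^i+h\,\mathbb E\big(Z_n^i+|D_n^i|^2\big).
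$$

Let $T$ be dyadic and sum over $n<m=T/h$. Applying Doob's inequality to $M^i$ and the Cauchy–Schwarz inequality to the drift, we obtain

$$
\frac1N\sum_i\mathbb E\max_{n\le m}|\Delta_n^i|^2\le C\Big(v_0+v_m+h\sum_{n<m}(v_n+\kappa_n)\Big)\le C\Big(w_0+h\sum_{n<m}\kappa_n\Big).
$$

The last step uses (5.9). The claim follows from (5.8) and Lemma 2.2, and it extends to all $T$ by approximation from the right. ∎
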